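# All-order ε-expansion of hypergeometric functions with arbitrary values of parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all base points $(A,B)$ about which the Laurent expansion of ${}_nF_{n-1}(A+a\varepsilon;B+b\varepsilon;z)$, with arbitrary $a$ and $b$, is expressible in terms of (i) iterated integrals of $d\log$ forms of algebraic functions, (ii) hyperlogarithms, or (iii) harmonic polylogarithms. The first property is equivalent to an interlacing condition in which parameters may coincide. When this condition fails, multiple polylogarithms with algebraic arguments do not suffice. When it holds, we give an explicit iterative solution, and three denominators decide the other two properties. For the Gauss function, the five families of Kalmykov, Ward and Yost are the only ones with expansions in harmonic polylogarithms. Expansions in hyperlogarithms exist exactly for the four families of Kalmykov and Kniehl and for further families of dihedral, tetrahedral, octahedral and icosahedral type.

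## 1 Introduction

Many dimensionally regularized Feynman diagrams are hypergeometric functions whose parameters are linear in the regulator $\varepsilon$. To use such a representation, one must know which functions appear in its Laurent expansion. The usual candidates are the hyperlogarithms

$$
G(s_1,\dots,s_k;y)=\int_0^y\frac{dt}{t-s_1}\,G(s_2,\dots,s_k;t),\qquad G(0,\dots,0;y)=\frac{\ln^k y}{k!},\tag{1.1}
$$

with constant letters $s_i$. For $s_i\in\{0,\pm1\}$ these are, up to sign, the harmonic polylogarithms [1]. When the letters may also depend on the variable, we speak of multiple polylogarithms.

Kalmykov, Ward and Yost [2] proved that five families of Gauss functions with integer and half-integer parameters expand to all orders in harmonic polylogarithms. Kalmykov and Kniehl [3] replaced $1/2$ by any rational number $r$. They obtained hyperlogarithms for the base points

$$
(A_1,A_2;B_1)\equiv(0,0;r),\quad(r,0;0),\quad(r,0;r),\quad(r,r;r)\pmod{\mathbb Z}.\tag{1.2}
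$$

For generalized hypergeometric functions, expansions are known for integer parameters, for rational parameters that cancel in pairs ("zero balance"), and for several families with one unbalanced parameter [3–7]. Ref. [8] gives a review. More recently, Bezuglov and Onishchenko [9] used reduction to $\varepsilon$-form [10, 11] to compile a list of tractable cases, together with empirical conditions under which their reduction fails. These works leave open whether the lists are complete, since the failure of a reduction does not show that a function is not polylogarithmic.

At fixed values of the parameters, the algebraic cases were classified by Schwarz, by Beukers and Heckman, and by Fürnsinn and Yurkevich [12–14]. Asakura and Otsubo [15] gave a sufficient condition of interlacing type for ${}_3F_2(1,1,q;a,b;z)$ to be a combination of logarithms with algebraic coefficients. We obtain a necessary and sufficient condition of this type for the whole $\varepsilon$-expansion.

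Let $n\ge2$ and

$$
F={}_nF_{n-1}(\alpha_1,\dots,\alpha_n;\beta_1,\dots,\beta_{n-1};z),\qquad \alpha_i=A_i+a_i\varepsilon,\quad\beta_j=B_j+b_j\varepsilon .\tag{1.3}
$$

All constants are complex, and no $\beta_j$ is identically a non-positive integer. We count the factorial as a further lower parameter, with $B_n=1$ and $b_n=0$. We call $(A,B)$ the *base point* and $(a,b)$ the *direction*. A direction is *non-resonant* if no difference $\alpha_i-\beta_j$, $1\le i,j\le n$, is identically an integer.

Let $K$ be the field of algebraic functions of $z$. We use three notions of expressibility.

- The expansion is *of $d\log$ type* if each coefficient lies in $\mathcal L$, the $K$-span of the iterated integrals of forms $df/f$ with $f\in K^\times$. The algebra $\mathcal L$ contains all multiple polylogarithms with algebraic arguments and letters (Appendix A).
- It is *hyperlogarithmic* if there are $y_1,\dots,y_r\in K$, the same for all orders, such that each coefficient is a polynomial over $K$ in hyperlogarithms of the $y_i$.
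- It is *harmonic* if, in addition, only the letters $0,\pm1$ are needed.

A base point is called **admissible** if all $A_i,B_j$ are rational and one of the following conditions holds.

**(Z)** The lists $A$ and $B$ coincide modulo $\mathbb Z$, up to order.

**(I)** Let $k$ be any integer prime to the common denominator of the parameters. Place a charge $+1$ at each $e^{2\pi ikA_j}$ and a charge $-1$ at each $e^{2\pi ikB_j}$. Then the total charges at the occupied points are alternately $+1$ and $-1$ around the circle.

Thus (I) allows parameters to coincide, but forbids an occupied point of total charge zero. For a rational base point we put

$$
e_0=\operatorname{den}\{B_i-B_j\},\qquad e_1=\operatorname{den}\sum_j(A_j-B_j),\qquad e_\infty=\operatorname{den}\{A_i-A_j\},
$$

where den denotes the least common denominator. Our main result is the following.

**Theorem 1.**

**(a)** *At an admissible base point, the expansion of $F$ is of $d\log$ type in every direction. At any other base point, it is not of $d\log$ type in any non-resonant direction.*

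**(b)** *At an admissible base point with*
$$
\frac1{e_0}+\frac1{e_1}+\frac1{e_\infty}>1,\tag{1.4}
$$
*the expansion is hyperlogarithmic in every direction, and a single variable $y$ suffices. If (1.4) fails, it is not hyperlogarithmic in any generic direction.*

**(c)** *At an admissible base point where $(e_0,e_1,e_\infty)$ is a permutation of $(1,1,1)$ or $(1,2,2)$, the expansion is harmonic in every direction. Otherwise it is not harmonic in any generic direction.*

The generic directions are those outside a proper algebraic subset, which is specified in Section 2.4.

## 2 All-order ε-expansion

### 2.1 Reduction to a first-order system

With $\theta=z\,d/dz$, the function $F$ is annihilated by

$$
L=\prod_{j=1}^n(\theta+\beta_j-1)-z\prod_{i=1}^n(\theta+\alpha_i).\tag{2.1}
$$

We use two results of Beukers and Heckman [13, Proposition 3.3 and Theorem 4.8]. They apply to numerical parameters with all $\alpha_i-\beta_j\notin\mathbb Z$, and both are elementary for order one.

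- **(BH1)** The monodromy of $L$ is irreducible.
- **(BH2)** It is finite if and only if the parameters are rational and, for each $k$ prime to their common denominator, the points $e^{2\pi ik\alpha_j}$ and $e^{2\pi ik\beta_j}$ are distinct and alternate around the circle.

Put $w_j=\alpha_j-\beta_j$ and $\mathbf 1=(1,\dots,1)^T$, and consider the system

$$
\theta Y=M(\alpha,\beta)Y,\qquad M=M_0+\frac z{1-z}\mathbf 1w^T,\qquad
(M_0)_{ij}=\begin{cases}w_j,&j<i,\\-\beta_i,&j=i,\\0,&j>i.\end{cases}\tag{2.2}
$$

Triangular systems of this kind are known; see, for example, Ref. [16]. At $z=\infty$ the matrix $M$ is upper triangular, with diagonal entries $-\alpha_i$. It is also linear in the parameters:

$$
M(\alpha,\beta)=M(A,B)+\varepsilon M(a,b).\tag{2.3}
$$

Assume that the direction is non-resonant. To relate (2.2) to (2.1), set

$$
f=\frac z{1-z}w^TY,\qquad u_i=f+\sum_{j<i}w_jY_j .
$$

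Then $u_1=f$ and $u_{n+1}=f/z$. The system reads $(\theta+\beta_i)Y_i=u_i$, or equivalently $(\theta+\alpha_i)Y_i=u_{i+1}$. Hence

$$
\prod_{j<i}(\theta+\beta_j)\,u_i=\prod_{j<i}(\theta+\alpha_j)\,f,\qquad
\prod_{j\ge i}(\theta+\alpha_j)\,u_i=\prod_{j\ge i}(\theta+\beta_j)\,\frac fz .\tag{2.4}
$$

The first equation with $i=n+1$ is $Lf=0$. The two polynomials in $\theta$ that act on $u_i$ are coprime over $\mathbb C(\varepsilon)$. Bézout's identity therefore expresses $u_i$, and then $Y_i=(u_{i+1}-u_i)/w_i$, as a differential operator applied to $f$. So $Y\mapsto f$ is an isomorphism of solution spaces.

Integer shifts are handled by the usual contiguity operators. The operator $\theta+\alpha_i$ maps solutions to solutions with $\alpha_i$ raised by one, and $\theta+\beta_j-1$ lowers $\beta_j$ by one. Right division of $L$ by these operators leaves the remainders

$$
\prod_j(\beta_j-1-\alpha_i)\qquad\text{and}\qquad-z\prod_i(\alpha_i+1-\beta_j),
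$$

which are non-zero. Both maps are therefore inverted by differential operators over $\mathbb C(\varepsilon)[z,z^{-1}]$.

Call a solution *meromorphic* if, after multiplication by a power of $\varepsilon$, it is holomorphic in $(z,\varepsilon)$ near $(z_0,0)$. Here $z_0\in(0,1)$ is fixed.

**Lemma 1.** *Let the direction be non-resonant. Form (2.2) after any integer shifts of the parameters of $F$ and any reordering of the upper and of the lower parameters.*

1. *We have $F=R(z,\varepsilon)Y$, where $R$ is a rational row vector and $Y$ is a meromorphic solution. Moreover, $Y$ is a Laurent series in $z$ with coefficients rational in $\varepsilon$.*
2. *Let $\mathcal R$ be a $K$-algebra stable under differentiation and analytic continuation. If $\mathcal R$ contains the $\varepsilon$-coefficients of $F$, it contains those of every meromorphic solution.*

*Proof.* The first statement follows from the isomorphisms above. For the second, (BH1) applies at small $\varepsilon\ne0$, so some $n$ continuations of $F$ have a Wronskian that is not identically zero. Every meromorphic solution of (2.1) is a combination of these, with coefficients meromorphic in $\varepsilon$. Its Laurent coefficients therefore lie in $\mathcal R$. The isomorphisms preserve this property. ∎

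### 2.2 Admissible values of the parameters

At an admissible base point we can shift and order the parameters so that

$$
B_1\le A_1\le B_2\le A_2\le\dots\le B_n\le A_n<B_1+1 .\tag{2.5}
$$

The entries of $a$ and $b$ are reordered accordingly. In case (Z) we take $A_i=B_i$. In case (I) we go once around the circle, starting at a point of charge $-1$. The occupied points then give alternately runs $B=A=\dots=B$ and $A=B=\dots=A$. Put

$$
\sigma=\sum_j(A_j-B_j),\qquad v=a-b,\qquad\delta=\sum_jv_j .
$$

We have $\sigma=0$ in case (Z) and $0<\sigma<1$ in case (I).

#### 2.2.1 The solution at ε = 0

Let $\Phi$ be a fundamental matrix of (2.2) at $\varepsilon=0$. We claim that $\Phi$ is algebraic. In case (Z), $\Phi=\operatorname{diag}(z^{-B_i})$.

In case (I), let $J=\{j:A_j\ne B_j\}$ and $m=|J|$. The components $Y_j$ with $j\in J$ satisfy the system (2.2) of size $m$ with the parameters $A_j,B_j$, $j\in J$. These parameters represent each occupied point once. By (BH2) this Fuchsian system has finite monodromy, so its solutions are algebraic.

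Now let $i\notin J$. The pair $B_i=A_i$ lies either in a run that ends with some $B_j$, or in a run that begins with some $A_j$, where $j\in J$. In the first case $u_i=u_j$, and in the second $u_i=u_{j+1}$. In both cases

$$
(\theta+B_i)(Y_i-Y_j)=0 .
$$

Hence $Y_i$ is algebraic, which proves the claim. The monodromy representation of $\Phi$ is

$$
H\oplus\bigoplus_{i\notin J}\mathbb C\,z^{-B_i},\tag{2.6}
$$

where $H$ is irreducible of dimension $m$ and has non-trivial monodromy at $z=1$.

Let $g_0,g_1,g_\infty$ be the standard generators of the monodromy group, and let $\Gamma$ be its image in $PGL_n(\mathbb C)$. The eigenvalues of $g_0$ are $e^{-2\pi iB_j}$, those of $g_\infty$ are $e^{2\pi iA_j}$, and those of $g_1$ are $e^{-2\pi i\sigma},1,\dots,1$. Thus $g_\nu$ has order $e_\nu$ in $\Gamma$.

Let $X\to\mathbb P^1$ be the corresponding Galois cover with group $\Gamma$. Write $S_\nu$ for its fibre over $\nu$, and put $S=S_0\cup S_1\cup S_\infty$. The Riemann–Hurwitz formula gives

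$$
2-2g(X)=|S|-|\Gamma|=|\Gamma|\Big(\frac1{e_0}+\frac1{e_1}+\frac1{e_\infty}-1\Big).\tag{2.7}
$$

#### 2.2.2 The ε-form

By (2.3), the substitution $Y=\Phi W$ gives

$$
dW=\varepsilon\,\Omega W,\qquad\Omega=\Phi^{-1}M(a,b)\,\Phi\,\frac{dz}z .\tag{2.8}
$$

The entries of $\Omega$ are meromorphic forms on $X$, regular outside $S$. The group $\Gamma$ acts on $\Omega$ by conjugation.

**Lemma 2.** *The form $\Omega$ has at most simple poles. Its residue at a point of $S$ commutes with the local monodromy there. The eigenvalues of the residue are*

$$
-e_0b_j\ \text{ on }S_0,\qquad e_\infty a_j\ \text{ on }S_\infty,\qquad -e_1\delta,0,\dots,0\ \text{ on }S_1.\tag{2.9}
$$

*Proof.* Use the local coordinate $t=z$, $1/z$ or $1-z$. Let $\Lambda$ and $N$ be the residues of $M(A,B)\,dz/z$ and $M(a,b)\,dz/z$. By (2.5), the eigenvalues $\lambda_i$ of $\Lambda$ differ by less than one. Hence $\Phi=P(t)t^\Lambda C$, with $P$ holomorphic, $P(0)=1$ and $C$ constant. Since the monodromy is finite, $\Lambda$ is diagonalizable. In an eigenbasis,

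$$
(C\Omega C^{-1})_{ij}=t^{\lambda_j-\lambda_i}\big(N_{ij}+O(t)\big)\frac{dt}t .
$$

It suffices to show that $N_{ij}=0$ whenever $\lambda_j<\lambda_i$.

- At $z=0$, both matrices are lower triangular, and $\Lambda$ is diagonalized by a lower triangular change of basis. The eigenvalues $\lambda_i=-B_i$ are non-increasing, so the condition holds.
- At $z=\infty$, both are upper triangular and the eigenvalues $\lambda_i=A_i$ are non-decreasing. The same argument applies.
- At $z=1$, we have $\Lambda=-\mathbf 1(A-B)^T$ and $N=-\mathbf 1v^T$. In case (Z), $\Lambda=0$. In case (I), $\Lambda$ has the eigenvalue $-\sigma<0$ on $\mathbb C\mathbf 1$ and $0$ on a complement. The image of $N$ lies in $\mathbb C\mathbf 1$, so the condition holds.

Only the entries with $\lambda_i=\lambda_j$ contribute to the residue on $X$, and they contribute $e_\nu N_{ij}$. This gives the remaining statements. ∎

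A related use of interlacing, in the language of parabolic bundles, appears in Ref. [17].

On a curve of positive genus, a form with simple poles need not be a combination of $d\log$ forms. For $\Omega$, however, the obstruction vanishes.

**Lemma 3.** *Each entry of $\Omega$ is a $\mathbb C$-linear combination of forms $df/f$, where $f\in\mathbb C(X)$ has zeros and poles only in $S$.*

*Proof.* Divide the sphere into two triangles with vertices $0,1,\infty$, and lift this decomposition to $X$. Its equivariant Euler characteristic gives the Chevalley–Weil formula [18]: for any representation $V$ of $\Gamma$,

$$
\dim\operatorname{Hom}_\Gamma\big(V,H^1(X,\mathbb C)\big)=\dim V-\sum_\nu\dim V^{g_\nu}+2\dim V^\Gamma .\tag{2.10}
$$

Take $V=\operatorname{Mat}_n(\mathbb C)$, with the action by conjugation. In case (Z) we have $V^{g_1}=V$ and $V^{g_0}=V^{g_\infty}=V^\Gamma$, so (2.10) is zero.

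In case (I), each of the $2m$ occupied points $x$ carries $k_x$ parameters of one kind and $k_x+1$ of the other. Thus $n=m+\sum k_x$. The eigenvalues of the $g_\nu$ and the decomposition (2.6) give

$$
\dim V^{g_0}+\dim V^{g_\infty}=\sum_x\big(k_x^2+(k_x+1)^2\big),\quad \dim V^{g_1}=(n-1)^2+1,\quad\dim V^\Gamma=1+\sum_xk_x^2 .
$$

So (2.10) equals $2n-2m-2\sum k_x=0$. In both cases, no constituent of $V$ occurs in $H^1(X,\mathbb C)$.

The rest follows the idea of the Manin–Drinfeld theorem [19]. Let $\mathsf e$ be the sum of the central idempotents of all irreducible representations absent from $H^1(X,\mathbb C)$. Since $H^1$ is defined over $\mathbb Q$, we have $h\mathsf e\in\mathbb Z[\Gamma]$ for some positive integer $h$. This element annihilates $H_1(X,\mathbb Z)$, and hence the Jacobian. By Abel's theorem, $h\mathsf eD$ is principal for every divisor $D$ of degree zero.

Let $\omega$ be an entry of $\Omega$. The entries span a quotient of $V^*\simeq V$, so $\mathsf e\omega=\omega$. Write the residue divisor of $\omega$ as $\sum c_kD_k$, with $c_k\in\mathbb C$ and integral divisors $D_k$ of degree zero supported on $S$. Choose $f_k$ with divisor $h\mathsf eD_k$, and put $\eta=h^{-1}\sum c_k\,df_k/f_k$. The form $\omega-\mathsf e\eta$ has no residues, so it is holomorphic by Lemma 2. It is fixed by $\mathsf e$, which annihilates holomorphic forms. Therefore $\omega=\mathsf e\eta$, which has the required form. ∎

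#### 2.2.3 The iterative solution

Define matrices

$$
W_0=1,\qquad W_k(z)=\int_0^z\Omega\,W_{k-1},\tag{2.11}
$$

where the integral denotes the primitive with zero constant term at $z=0$. By Lemma 1 and (2.8), in every non-resonant direction

$$
F=R(z,\varepsilon)\,\Phi(z)\Big(\sum_{k\ge0}\varepsilon^kW_k(z)\Big)C(\varepsilon).\tag{2.12}
$$

The vector $C(\varepsilon)$ is the constant term of $\Phi^{-1}Y$ at $z=0$, so it is rational in $\varepsilon$. Together with Lemma 3, this gives:

**Corollary 1.** *At an admissible base point and in a non-resonant direction, $F$ is a finite combination of series whose $\varepsilon^k$-coefficients are iterated $d\log$ integrals of weight $k$. The prefactors are algebraic in $z$ and rational in $\varepsilon$.*

If (1.4) holds, then $X$ has genus zero by (2.7). In a coordinate $y$ on $X$,

$$
\Omega=\sum_{P\in S,\ y(P)\ne\infty}\operatorname{Res}_P\Omega\ \frac{dy}{y-y(P)},\qquad|S|=|\Gamma|+2 .\tag{2.13}
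$$

The entries of $W_k$ are then combinations of hyperlogarithms of $y$.

For the triple $(1,1,1)$ we take $y=z$. For a permutation of $(1,2,2)$, we take for $y^2$ the fractional-linear function of $z$ that sends the two branch points to $0,\infty$ and the third singular point to $1$. In both cases only the letters $0,\pm1$ occur.

It remains to include the resonant directions. For $|z|<1$, the function $F/\prod_j\Gamma(\beta_j)$, formed with Euler's gamma function, is entire in the parameters. Its $\varepsilon^k$-coefficient is therefore a polynomial in $(a,b)$. By interpolation, the value of this polynomial in any direction is a linear combination of its values in finitely many non-resonant directions. Since $X$ and $y$ do not depend on the direction, all the positive statements of Theorem 1 follow.

### 2.3 Non-admissible values of the parameters

Suppose that the expansion is of $d\log$ type in one non-resonant direction. We show that the base point is admissible.

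Shift and order the parameters so that $A_i=B_i$ for $i\le n-m$, while $A_i-B_j\notin\mathbb Z$ for $i,j>n-m$. Apply Lemma 1 to the fundamental matrix that equals $1$ at $z_0$. It shows that every solution of (2.2) at $\varepsilon=0$ has components in $\mathcal L$. We put $\varepsilon=0$ for the rest of this subsection.

For $i\le n-m$, the $i$-th unit vector times $z^{-B_i}$ is a solution. By property (A4) of the Appendix, $B_i$ is rational. If $m=0$, we are in case (Z).

Let $m\ge1$. The last $m$ components $\tilde Y$ satisfy a system $\theta\tilde Y=\tilde M\tilde Y$ of the form (2.2), which is irreducible by (BH1). By (A4) its monodromy is finite. By (BH2) its parameters are rational and interlace for all $k$. In particular, $\sigma=\sum_j\tilde w_j$ is not an integer.

To obtain (I), it remains to exclude an occupied point of total charge zero. Suppose there is one. We may assume that it is given by $\gamma=A_1=B_1$, where $\gamma$ is not congruent to any parameter of $\tilde M$. The first equation of the system is

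$$
d(z^\gamma Y_1)=z^\gamma f\,\frac{dz}z,\qquad f=\frac z{1-z}\tilde w^T\tilde Y.\tag{2.14}
$$

The form on the right is algebraic, and it has no residues:

- Over $0$ and $\infty$, the powers of $z$ in $z^\gamma f$ are congruent to $\gamma-B_j$ and $\gamma-A_j$ with $j>n-m$. None is an integer.
- Over $1$, a solution $\tilde Y$ is the sum of a holomorphic solution and one with exponents in $-\sigma+\mathbb Z$. For the first, the system forces $\tilde w^T\tilde Y(1)=0$, so $f$ is holomorphic. The second produces only non-integer powers.

By (A3), $Y_1$ is algebraic. Hence the system for $(Y_1,\tilde Y)$ has finite monodromy. By Maschke's theorem, the line of solutions with $\tilde Y=0$ has an invariant complement. On that complement $Y_1=r(z)\tilde Y$, where the row vector $r$ is algebraic, single-valued and regular outside $0,1,\infty$. So $r$ is rational, and it satisfies

$$
\theta r+\gamma r+r\tilde M=\frac z{1-z}\,\tilde w^T.\tag{2.15}
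$$

We compare leading terms at the three singular points.

- A leading term $\rho z^k$ at $0$ with $k\le0$ would satisfy $\rho\,(k+\gamma+\tilde M(0))=0$. This matrix has the non-zero eigenvalues $k+\gamma-B_j$. Hence $r(0)=0$.
- A leading term $\rho z^k$ at $\infty$ with $k\ge1$ is excluded in the same way, because $k+\gamma-A_j\ne0$.
- A leading term $\rho(1-z)^{-k}$ with $k\ge1$ would satisfy $\rho\,(k+\mathbf 1\tilde w^T)=0$. The only possible eigenvalues of this matrix are $k$ and $k+\sigma$, and neither is zero.

Thus $r$ has no poles and vanishes at $0$, so $r=0$. This contradicts (2.15), since $\tilde w\ne0$. Part (a) of Theorem 1 follows.

**Corollary 2.** *At a non-admissible base point and in any non-resonant direction, some coefficient of $F$ is not a polynomial over $K$ in multiple polylogarithms with algebraic arguments and letters.*

### 2.4 The choice of variable

Let the base point be admissible, and keep the notation of Section 2.2. Let $\Omega'$ be the traceless part of $\Omega$. By (2.9), the trace of $(\operatorname{Res}_P\Omega')^2$ for $P\in S_\nu$ equals $\kappa_\nu$, where

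$$
\kappa_0=e_0^2\Big[\sum b_j^2-\tfrac1n\big(\sum b_j\big)^2\Big],\qquad
\kappa_\infty=e_\infty^2\Big[\sum a_j^2-\tfrac1n\big(\sum a_j\big)^2\Big],\qquad
\kappa_1=e_1^2\,\tfrac{n-1}n\,\delta^2 .
$$

We call a non-resonant direction **generic** if the following conditions hold:

- the $a_j$ are distinct;
- the differences $b_i-b_j$, for ordered pairs $i\ne j$, are distinct;
- $k^2\kappa_\nu\ne l^2\kappa_{\nu'}$ for $\nu\ne\nu'$ and all integers $1\le k\le|\Gamma|$, $0\le l\le|\Gamma|$.

These conditions exclude the zeros of finitely many non-zero polynomials.

Suppose that the expansion in a generic direction is hyperlogarithmic in $y_1,\dots,y_r$. We may assume that this set contains all conjugates of its members. Let $\mathcal V_i$ be the span of the forms $d\log(y_i-s)$, with $s\in\mathbb C$, or with $s\in\{0,\pm1\}$ in the harmonic case. Let $\mathcal D$ be the $\mathbb C$-span of all algebraic $d\log$ forms.

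**Step 1: the Lie algebra $\mathfrak g$ generated by the matrices $\xi(\Omega)$, $\xi\in\mathcal D^*$, contains $\mathfrak{sl}_n$.**

The algebra $\mathfrak g$ contains residues $R_0$ and $R_\infty$ that commute with $g_0$ and $g_\infty$ respectively. Both have simple spectrum. A $\mathfrak g$-invariant subspace is spanned by eigenvectors of $R_0$, so it is invariant under $g_0$. Likewise it is invariant under $g_\infty$. It is also preserved by the transport of (2.8) along any path in $X\setminus S$. It therefore defines a monodromy-invariant space of solutions $Y=\Phi W$ for every $\varepsilon$. By (BH1), $\mathfrak g$ acts irreducibly.

In an eigenbasis of $R_0$, the operator $\operatorname{ad}R_0$ has distinct non-zero eigenvalues on the matrix units $E_{ij}$, $i\ne j$. So $\mathfrak g$ is spanned by diagonal matrices and some of the $E_{ij}$. Irreducibility means that the directed graph of these pairs $(i,j)$ is strongly connected. Commutators then give all $E_{ij}$ with $i\neq j$, and hence $\mathfrak{sl}_n$.

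**Step 2: all entries of $\Omega'$ lie in a single $\mathcal V_i$.**

The fundamental matrix normalized at $z_0$ equals $\Phi\sum\varepsilon^kW_k$ times an invertible matrix of power series in $\varepsilon$. By Lemma 1, the entries of each $W_k$ are therefore polynomials over $K$ in hyperlogarithms of the $y_i$. By (A2), the entries of the matrix of tensors $\Omega^{\otimes k}$ lie in the shuffle algebra $\mathcal S$ generated by the tensor algebras $T(\mathcal V_i)$.

Let $\varphi$ be the homomorphism from the free Lie algebra on $\mathcal D^*$ onto $\mathfrak g$ that sends $\xi$ to $\xi(\Omega)$. For $p$ homogeneous of degree $k$, we have $\varphi(p)=\langle p,\Omega^{\otimes k}\rangle$.

Suppose the claim is false. Then for each $i$ there is a $\xi_i$ that vanishes on $\mathcal V_i$ and for which $\xi_i(\Omega)$ is not scalar. Let $N_i$ be the Lie ideal generated by $\xi_i$. By Step 1, $\varphi(N_i)$ contains $\mathfrak{sl}_n$. So does the image of $[N_1,[N_2,\dots,N_r]]$. Hence there is a homogeneous $p\in\bigcap_iN_i$ with $\varphi(p)\ne0$.

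This $p$ annihilates each $T(\mathcal V_i)$, because $p\in N_i$. Being a Lie polynomial, it also annihilates every shuffle product of two non-empty words [20]. So it annihilates $\mathcal S$, which gives $\varphi(p)=0$, a contradiction.

**Step 3: if $y$ is the variable found in Step 2, then $\mathbb C(X)\subset\mathbb C(y)$.**

Put $E=\mathbb C(X)\cap\mathbb C(y)$. Since $\mathfrak g$ is not abelian, $\Omega'$ has two linearly independent entries. Their ratio $t$ is a non-constant element of $E$, and $\omega/dt\in E$ for every entry $\omega$ of $\Omega'$. By Lüroth's theorem, the inclusion $E\subset\mathbb C(X)$ corresponds to a map $\pi:X\to\mathbb P^1$, and $\Omega'$ is a pull-back under $\pi$. As $t$ is a ratio of forms with at most simple poles on $S$, (2.7) gives

$$
\deg\pi\le\deg t\le2g(X)-2+|S|=|\Gamma| .
$$

Since $\kappa_\nu\ne0$, the poles of $\Omega'$ are exactly the points of $S$. Hence $S$ is a union of fibres of $\pi$. Let $P\in S_\nu$ and $P'\in S_{\nu'}$ lie in one fibre, with ramification indices $l$ and $k$. Pull-back multiplies a residue by the ramification index, so $k^2\kappa_\nu=l^2\kappa_{\nu'}$. Genericity gives $\nu=\nu'$ and $k=l$.

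Each divisor $S_\nu$ is thus a rational combination of fibres of $\pi$, and so are the divisors of $z$ and $1-z$. It follows that positive powers of $z$ and of $1-z$ lie in $E$. Then

$$
\frac{z-1}{z}=\frac{d\log z}{d\log(1-z)}\in E,
$$

so $\mathbb C(z)\subset E\subset\mathbb C(X)$. The subgroup of $\Gamma$ that fixes $E$ fixes $\Omega'$, and therefore commutes with $\mathfrak{sl}_n$. It is trivial, so $E=\mathbb C(X)$.

In particular, $X$ has genus zero, and (2.7) gives (1.4). This proves part (b).

In the harmonic case, each point of $S$ has a preimage on the $y$-line. This preimage is a pole of $\Omega'$, so it lies in $\{0,\pm1,\infty\}$. Hence $|\Gamma|+2=|S|\le4$, and the triple $(e_0,e_1,e_\infty)$ is a permutation of $(1,1,1)$ or $(1,2,2)$. This proves part (c) and completes the proof of **Theorem 1**. ∎

## 3 Some particular cases

In this section, a property of the expansion at a base point is understood to hold in all directions. Its failure is understood in the stronger sense given in Theorem 1.

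### 3.1 The Gauss hypergeometric function

Let $n=2$. Case (Z), together with case (I) with two occupied points, gives exactly the families (1.2), up to the exchange of $A_1$ and $A_2$. Their triples are permutations of $(1,q,q)$, where $q=\operatorname{den}r$.

Case (I) with four occupied points gives the irreducible equations with finite monodromy, that is, Schwarz's list [12]. Here all $e_\nu\ge2$, and the solutions of (1.4) are the permutations of

$$
(2,2,q)\ \ (q\ge2),\qquad(2,3,3),\qquad(2,3,4),\qquad(2,3,5).\tag{3.1}
$$

Conversely, any rational base point with such a triple is admissible. Its projective monodromy group is a quotient of a finite triangle group, and its determinants are roots of unity, so the monodromy is finite. Moreover, a congruence $A_i\equiv B_j$ would make a signed sum of the three exponent differences an integer, which the denominators (3.1) do not allow. So (BH2) applies.

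**Proposition 1.** *The expansion of ${}_2F_1(A_1+a_1\varepsilon,A_2+a_2\varepsilon;B+c\varepsilon;z)$ is*

1. *of $d\log$ type exactly for the families (1.2) and the rational base points in Schwarz's list;*
2. *hyperlogarithmic exactly for the families (1.2) and the base points at which $B$, $B-A_1-A_2$ and $A_1-A_2$ are rational with denominators (3.1), in some order;*
3. *harmonic exactly for (1.2) with $r\in\{0,\tfrac12\}$, that is, for the five families of Ref. [2].*

Table I gives examples. The last four rows are absent from the lists in Refs. [2, 3, 9].

**Table I**

| $\Gamma$ | $(A_1,A_2;B)$ | $(e_0,e_1,e_\infty)$ | singular points on the $y$-sphere |
|---|---|---|---|
| cyclic | $(0,0;\frac pq)$ | $(q,q,1)$ | $q+2$ |
| dihedral | $(\frac12+\frac p{2q},1+\frac p{2q};\frac12)$ | $(2,q,2)$ | $2q+2$ |
| tetrahedral | $(\frac14,-\frac1{12};\frac23)$ | $(3,2,3)$ | 14 |
| octahedral | $(\frac5{24},-\frac1{24};\frac23)$ | $(3,2,4)$ | 26 |
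| icosahedral | $(\frac{11}{60},-\frac1{60};\frac23)$ | $(3,2,5)$ | 62 |

The first two classes in Proposition 1 differ. For example, $(\frac12,-\frac16;\frac23)$ is admissible with triple $(3,3,3)$. Here $X$ has genus one, and the expansion is of $d\log$ type but not hyperlogarithmic.

### 3.2 Explicit solution for the dihedral family

Let $\rho=p/q\in(0,1)$ be in lowest terms, and put

$$
z=x^2,\qquad x=\frac{1-y^q}{1+y^q}.
$$

The base point $A=(\frac{1+\rho}2,1+\frac\rho2)$, $B=(\frac12,1)$ already satisfies (2.5). Substitution in (2.2) verifies that

$$
\Phi=\frac1{x^2}\begin{pmatrix}x&-x\\1&1\end{pmatrix}\begin{pmatrix}(1-x)^{-\rho}&0\\0&(1+x)^{-\rho}\end{pmatrix}.
$$

Take $b=(c,0)$, so that $\delta=a_1+a_2-c$, and put $\eta=a_2-a_1+c$. Eq. (2.8) gives

$$
\Omega=\begin{pmatrix}-\dfrac cx+\dfrac\delta{1-x}&y^p\Big(\dfrac cx+\dfrac\eta{1-x}\Big)\\[2ex]y^{-p}\Big(\dfrac cx-\dfrac\eta{1+x}\Big)&-\dfrac cx-\dfrac\delta{1+x}\end{pmatrix}dx .\tag{3.2}
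$$

In the variable $y$,

$$
\frac{dx}x=-\frac{2q\,y^{q-1}dy}{1-y^{2q}},\qquad\frac{dx}{1-x}=-\frac{q\,dy}{y(1+y^q)},\qquad\frac{dx}{1+x}=-\frac{q\,y^{q-1}dy}{1+y^q}.
$$

The letters are therefore $0$ and the $2q$-th roots of unity. The residue of $\Omega$ at $x=0$ annihilates $\mathbf 1$, so the solution regular there is $(U_+,U_-)^T=\sum_k\varepsilon^kW_k\mathbf 1$. Using $f=\frac z{1-z}w^TY$ and normalizing at $z=0$, we find

$$
{}_2F_1\!\left(\begin{matrix}\frac{1+\rho}2+a_1\varepsilon,\ 1+\frac\rho2+a_2\varepsilon\\ \frac12+c\varepsilon\end{matrix}\;\middle|\;x^2\right)=\frac1{2(1-x^2)}\left[\frac{1+\mu x}{(1-x)^\rho}\,U_++\frac{1-\mu x}{(1+x)^\rho}\,U_-\right],\tag{3.3}
$$

where

$$
\mu=\frac{\rho+2(a_1-c)\varepsilon}{\rho+2a_2\varepsilon}.
$$

### 3.3 Generalized hypergeometric functions

Let all $A_i,B_j$ lie in $\frac12\mathbb Z$, and let $k$ upper and $l$ lower parameters be non-integer. The total charges at $-1$ and $1$ are $k-l$ and $l-k$, so the base point is admissible exactly when $|k-l|\le1$. Each $e_\nu$ is $1$ or $2$. We have $e_0=2$ when $l\ge1$, $e_1=2$ when $k-l$ is odd, and $e_\infty=2$ when $0<k<n$.

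**Proposition 2.** *For integer and half-integer parameters there are three possibilities.*

1. *If $k=l$, or if $(k,l)$ is $(1,0)$, $(0,1)$ or $(n,n-1)$, the expansion is harmonic.*
2. *In the other cases with $|k-l|=1$, it is hyperlogarithmic with six singular points, but not harmonic.*
3. *If $|k-l|\ge2$, it is not of $d\log$ type.*

The second case accounts for the additional square root observed at weight three for $(k,l)=(1,2)$ [7]. The third shows that the first empirical failure condition of Ref. [9] is a true obstruction. The same holds for their third condition, in which exactly one upper and one lower parameter are non-integer and the two are not congruent. There the point $1$ is occupied and has total charge zero.

Theorem 1 also gives families of arbitrary order with other denominators. Suppose that the only non-integer parameters are

$$
(\tfrac13,\tfrac23;\ \tfrac12)\qquad\text{or}\qquad(\tfrac14,\tfrac12,\tfrac34;\ \tfrac13,\tfrac23),
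$$

or these sets with upper and lower parameters exchanged. Condition (I) holds, and the triples are permutations of $(2,2,3)$ and $(2,3,4)$ respectively. The expansions are therefore hyperlogarithmic. They involve sums with $\binom{3j}j^{\pm1}$ and $\binom{4j}j^{\pm1}$. Related sums with $\binom{3j}j^{-1}$ were evaluated by Sun and Zhou [21].

## 4 Conclusions

Theorem 1 classifies, for every $n$, the base points at which the $\varepsilon$-expansion of ${}_nF_{n-1}$ is of $d\log$ type, hyperlogarithmic or harmonic. In each positive case, the ordering (2.5) leads directly to the $\varepsilon$-form (2.8), and the coefficients follow from the recursion (2.11). The negative statements concern the functions themselves, so they do not depend on a choice of basis or of algebraic variable.

Two questions are not settled here. First, the negative statements exclude special directions, in which simplifications can occur. Second, at an admissible base point with $g(X)>0$, we do not decide whether the coefficients are multiple polylogarithms with $z$-dependent letters. This does not follow from the $d\log$ property alone [22]. For that class of functions, we have shown that admissibility is necessary, and that it is sufficient when (1.4) holds.

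## Appendix A. Iterated integrals of algebraic forms

We work with functions of small positive $z$ that are polynomials in $\ln z$ with convergent Puiseux series as coefficients. This ring contains $K$, and each of its elements has a primitive in it. Identities that hold near another point are brought here by analytic continuation.

For algebraic forms $\omega_i$, let $I(\omega_1\otimes\dots\otimes\omega_k)$ be the primitive of $\omega_1I(\omega_2\otimes\dots\otimes\omega_k)$ with zero constant term, starting from $I(1)=1$. On $T(\mathcal D)$, the map $I$ takes shuffle products to products [23], and $\mathcal L=K\cdot I(T(\mathcal D))$. The differential of a multiple polylogarithm with algebraic arguments and letters is a sum of polylogarithms of lower weight times forms in $\mathcal D$. By induction, all such functions lie in $\mathcal L$.

**(A1)** *The algebra $\mathcal L$ is stable under differentiation and analytic continuation. So is the $K$-algebra generated by the hyperlogarithms, or the harmonic polylogarithms, of a set of variables closed under conjugation.*

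Stability under differentiation is clear. A given expression has finitely many singular points, which a loop can be moved to avoid. Continuation replaces each algebraic function by a conjugate and changes the constants of integration. These are the algebras to which Lemma 1 is applied.

**(A2)** *The map $K\otimes T(\mathcal D)\to\mathcal L$ is an isomorphism.*

We use the following theorem [24]: if forms in $K\,dz$ are $\mathbb C$-linearly independent modulo $dK$, then the iterated integrals of distinct words in them are linearly independent over $K$. It remains to check that $\mathcal D\cap dK=0$. Any element of $\mathcal D$ can be written as $\sum c_k\,df_k/f_k$ with the $c_k$ linearly independent over $\mathbb Q$. If it has no residues, each $f_k$ has zero divisor, so the element vanishes.

**(A3)** *If an algebraic form has no residues on its Riemann surface and has a primitive in $\mathcal L$, then this primitive is algebraic.*

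If the form were not in $dK+\mathcal D$, we could adjoin it to a basis of $\mathcal D$ and contradict the independence theorem. So it equals $dg+\omega$, with $g\in K$ and $\omega\in\mathcal D$. The form $\omega$ has no residues, so it is zero.

**(A4)** *If a linear system over $\mathbb C(z)$ has irreducible monodromy and all its solutions have components in $\mathcal L$, then its monodromy group is finite.*

A basis of solutions involves finitely many algebraic functions. Remove their singular points, together with the singular points of the forms that occur. A normal subgroup of finite index in the fundamental group of the remaining domain fixes all these functions. Continuation along a loop in this subgroup changes an iterated integral only by integrals of shorter words. A non-zero solution of least word length is therefore fixed by the subgroup. By normality, the fixed solutions form an invariant subspace, and by irreducibility this is the whole solution space.
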